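\documentclass[11pt]{amsart}
\usepackage{mathtools, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hyp}{\mathcal{H}yp}
\newcommand{\Hypbar}{\overline{\mathcal{H}yp}}
\newcommand{\Cont}{\mathsf{C}}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The graph formula for Weierstrass points in genus $2$]{A short proof of the graph formula for Weierstrass points on genus $2$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14H10 (primary), 14C17 (secondary)}
\keywords{Moduli spaces of curves, tautological classes, Weierstrass points.}

\begin{abstract}
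Cavalieri and Tarasca wrote the class of the locus of genus $2$ curves of compact type with $n$ marked Weierstrass points as a sum over stable trees. We give a short proof, by showing that both sides are the same product of $n$ divisor classes. The method also yields a symmetric formula on the whole moduli space of stable curves, for every $n$. For $n\leq 3$ this recovers their generating function beyond compact type, and for $n=4$ it shows that the generating function needs two corrections.
\end{abstract}

\maketitle

A smooth curve of genus $2$ has six Weierstrass points. Marking $n$ distinct ones defines a locus $\Hyp_{2,n}$ of codimension $n$ in $\M_{2,n}$. Let $\Hyp^{ct}_{2,n}$ and $\Hypbar_{2,n}$ be its closures in the moduli spaces of curves of compact type and of stable curves.

The classes of these closures are tautological (\cite{FP}). Eisenbud and Harris (\cite{EH}) computed the case $n=1$, and Chen and Tarasca (\cite{ChT}) studied the cases $n\leq 3$ by adding one marked point at a time. Cavalieri and Tarasca (\cite{CaT}) extended that recursion and solved it, in compact type, by a sum over decorated trees. In later work, Schmitt and van Zelm (\cite{SvZ}) gave an algorithm for classes of admissible covers, and Gheorghita and Tarasca (\cite{GT}) solved a related recursion for zeros of differentials by a different sum over trees.

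In this paper we give a direct proof of the formula of \cite{CaT}, and then carry the argument over to all stable curves. The notation is recalled in \S\ref{bano}.

\subsection{The formula in compact type}
For a stable graph $\Gamma$ of genus $2$ with $n$ legs, set
\begin{multline*}
\Cont(\Gamma):=\frac{1}{|\Aut(\Gamma)|}\,\xi_{\Gamma *}
\Bigg(\sum_{j=0}^n j!
\Bigg[
\prod_{i=1}^n (1+3\omega_i)
\prod_{v\in V(\Gamma)} e^{-t\lambda}\\
\prod_{(h,h')\in E_{1}(\Gamma)} \frac{1-e^{t(\psi_{h}+\psi_{h'})}}{\psi_{h}+\psi_{h'}}
\prod_{(h,h')\in E_2(\Gamma)} \frac{1}{\psi_h-(1+3\omega_{h'})}
\Bigg]_{t^{j}}\Bigg).
\end{multline*}

\begin{thm}[{\cite[Theorem 1]{CaT}}]
\label{thm:ct}
For every $n\geq 1$, the class $[\Hyp^{ct}_{2,n}]\in A^n(\M^{ct}_{2,n})$ is the degree $n$ component of $\sum_{\Gamma\in G^{ct}_{2,n}}\Cont(\Gamma)$. In particular, this component vanishes for $n>6$.
\end{thm}

We show that both classes equal
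\begin{equation}
\label{product}
\prod_{k=1}^n\Big(3\omega_k-\lambda-\delta_1-\sum_{i<k}D_{ik}\Big),
\end{equation}
where the $k$-th factor is pulled back from $\M^{ct}_{2,k}$. For the locus, this holds because the Weierstrass divisor is \'etale over $\M_2^{ct}$ (\S\ref{sec:rec}). For the sum, it follows from the rule for pulling back a $\psi$-class, applied once to each edge (\S\ref{sec:comb}).

The recursion underlying \eqref{product}, and the idea of grouping graphs by their rational tails, come from \cite{ChT} and \cite[Proposition 1 and Remark 4]{CaT}. We use no result of these papers, and we replace the two long steps of the original proof. First, the multiplicities in the recursion are found in \cite{CaT} from the cases $n=2,3$, a table of push-forwards, and the numerical independence of four classes. Here the intersection is visibly reduced. Second, the recursion is solved in \cite[\S\S4--5]{CaT} through signed counts of trees, a vanishing lemma, cancellations along subtrees, and an auxiliary family of trees. Here we replace the constant $1$ in $1+3\omega$ by a variable and leave the edge factors unexpanded. The two sides then match term by term.

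\subsection{Formulas for stable curves}
The same method gives the class of $\Hypbar_{2,n}$.

\begin{thm}
\label{thm:stable}
For every $n\geq 1$, one has in $A^n(\Mbar_{2,n})$
\[
\big[\Hypbar_{2,n}\big]=\sum_{k=0}^3\frac{1}{2^k\,k!}\sum_{I\sqcup S_1\sqcup\dots\sqcup S_k=\{1,\dots,n\}}
\varphi_*\big(P_I\boxtimes b_{S_1}\boxtimes\dots\boxtimes b_{S_k}\big)\Big|_{u=-\lambda-\delta_1}.
\]
\end{thm}

Here $\varphi$ inserts rational curves, marked by $S_1,\dots,S_k$, at $k$ non-separating nodes of a curve marked by $I$. The classes $P_I$ and $b_S$ are explicit sums over trees, defined in \eqref{defP} and \eqref{defb}, and are polynomials in $u$. The formula is symmetric in the marked points; finding such a formula for $n=5,6$ was left open in \cite{CaT}.

For $n\leq 4$, \cite[Theorem 2]{CaT} states that $[\Hypbar_{2,n}]$ is the degree $n$ component of $\sum(-1)^{h^1(\Gamma)}\Cont(\Gamma)$, summed over a certain set $\widetilde G_{2,n}$. We deduce this for $n\leq 3$ in Corollary \ref{cor:small}. For $n=4$ we prove it with two corrections, one to a sign and one to some $\psi$-classes, and we show that it fails without them.

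The proof of Theorem \ref{thm:ct} takes up \S\S\ref{sec:rec}--\ref{sec:ct} and does not depend on \S\ref{sec:nct}.

\section{Background and Notation}
\label{bano}

We work over $\mathbb C$, with rational Chow groups and fundamental classes of stacks.

\subsection{Stable graphs}
A stable graph $\Gamma$ has a vertex set $V(\Gamma)$ and a gluing map $\xi_\Gamma\colon\Mbar_\Gamma\to\Mbar_{g,n}$. In genus $2$, let $E_1(\Gamma)$ be the set of edges separating two subgraphs of genus $1$, and $E_2(\Gamma)$ the set of edges separating a rational tree from a subgraph of genus $2$. For $(h,h')\in E_2(\Gamma)$, the half-edge $h$ is the one incident to the rational tree, so it points towards the genus $2$ side. Let $G^{ct}_{2,n}$ be the set of stable trees of genus $2$ with $n$ legs, and $G^{rt}_{2,n}$ the subset of those with a vertex of genus $2$. Trees in $G^{rt}_{2,n}$ have no nontrivial automorphisms.

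The map $\pi_n$ forgets the point $n$, and $\rho_i$ forgets all points except $i$. We write $D_T$ for the divisor of curves with a rational tail carrying exactly the points in $T$. The $i$-th section $\sigma_i$ of $\pi_n$ has image $D_{in}$, so $\sigma_{i*}\alpha=D_{in}\cdot\pi_n^*\alpha$.

\subsection{Divisor classes and pull-backs}
Let $\omega_i:=\rho_i^*\psi$, let $\lambda$ and $\delta_1$ be pulled back from $\Mbar_2$, and set
\[
B:=-\lambda-\delta_1.
\]
For $(h,h')\in E_2(\Gamma)$, the map $\rho_i\circ\xi_\Gamma$ is the same for all legs $i$ on the rational side of the edge, and $\omega_{h'}$ denotes the common class $\xi_\Gamma^*\omega_i$.

We use three standard rules (\cite[Chapter XVII]{ACG}, \cite[Appendix A]{GP}):
\begin{align}
\pi_n^*\,\xi_{\Gamma*}\alpha&=\sum_{v\in V(\Gamma)}\xi_{\Gamma_v*}\,\pi_n^*\alpha,\label{pullgraph}\\
\pi_n^*\,\psi_h^k&=\psi_h^k-\sigma_{h*}\psi_h^{k-1}\qquad(k\geq 1),\label{pullpsi}\\
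\xi_\Gamma^*\,\delta_1&=\delta_1^\Gamma-\sum_{(h,h')\in E_1(\Gamma)}(\psi_h+\psi_{h'}).\label{pulldelta}
\end{align}
Here $\Gamma_v$ is $\Gamma$ with the leg $n$ added at $v$, and $\delta_1^\Gamma$ is the divisor in $\Mbar_\Gamma$ along which the dual graph acquires a further edge in $E_1$. Rule \eqref{pullpsi} is the one behind the string equation (\cite{W}).

\subsection{The Weierstrass divisor}
\label{sec:W}
The hyperelliptic involution extends to an involution $\iota$ of the universal curve $\Mbar_{2,1}\to\Mbar_2$, with finitely many fixed points in each fiber. Near a node the family has an equation $xy=\tau$, and $\iota$ sends $(x,y)$ to $(-x,-y)$ if the node is separating, and to $(y,x)$ otherwise. The parameters $\tau$ of the nodes are part of a system of local coordinates on $\Mbar_2$. See \cite[\S4]{CH}.

The divisor $W:=\Hypbar_{2,1}$ is the divisorial part of the fixed locus of $\iota$, and is finite over $\Mbar_2$. At a fixed point which is smooth in its fiber, $\iota$ acts as $x\mapsto -x$ in a suitable fiber coordinate, so $W$ is \'etale over $\Mbar_2$ there. By the formulas above, $W$ misses the separating nodes and has equation $x=y$ at the other nodes. Its class is (\cite[Theorem 2.2]{EH})
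\begin{equation}
\label{classW}
[W]=3\psi+B.
\end{equation}

\section{A recursion in compact type}
\label{sec:rec}

Set $\Hyp^{ct}_{2,0}:=\M_2^{ct}$.

\begin{prop}
\label{prop:rec}
For $n\geq 1$, one has
\[
\big[\Hyp^{ct}_{2,n}\big]=\Big(B+3\omega_n-\sum_{i<n}D_{in}\Big)\cdot\pi_n^*\big[\Hyp^{ct}_{2,n-1}\big].
\]
\end{prop}

\begin{proof}
Over $\M_2^{ct}$, the divisor $W$ is finite \'etale and contains no node. Hence the ordered $n$-tuples of distinct points in the fibers of $W$ form a substack of $\M^{ct}_{2,n}$ which is finite \'etale over $\M_2^{ct}$. This substack is closed and reduced, and smooth curves are dense in it, so it is $\Hyp^{ct}_{2,n}$.

In particular, the curves in $\Hyp^{ct}_{2,n-1}$ are stable without their markings. Therefore
\[
\pi_n^{-1}\big(\Hyp^{ct}_{2,n-1}\big)\cap\rho_n^{-1}(W)=\Hyp^{ct}_{2,n-1}\times_{\Mbar_2}W.
\]
This is \'etale over $\Hyp^{ct}_{2,n-1}$, hence reduced. It is the disjoint union of $\Hyp^{ct}_{2,n}$ and the $n-1$ sections $\sigma_i(\Hyp^{ct}_{2,n-1})$. Taking classes and using \eqref{classW} gives the statement.
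\end{proof}

\section{Powers of a divisor class}
\label{sec:prod}

Let $u$ be a variable of degree $1$. For a stable graph $\Gamma$ of genus $2$, define
\[
\alpha_\Gamma(u):=\prod_{i=1}^n(u+3\omega_i)\prod_{(h,h')\in E_2(\Gamma)}\frac{1}{\psi_h-(u+3\omega_{h'})}\ \in A^*(\Mbar_\Gamma)[u,u^{-1}].
\]
The inverses exist because divisor classes are nilpotent. The factors of $\Cont(\Gamma)$ not involving $t$ multiply to $\alpha_\Gamma(1)$. The other factors only record powers of $B$. This is a case of Pixton's formula for the exponential of a divisor (\cite{JPPZ}), and we include a proof.

\begin{lem}
\label{lem:exp}
Let $\Gamma_0$ be a stable graph with $E_1(\Gamma_0)=\varnothing$. Summing over the graphs $\Gamma$ which become $\Gamma_0$ when all edges in $E_1(\Gamma)$ are contracted, one has
\[
\sum_{\Gamma}\Cont(\Gamma)=(1+B+\dots+B^n)\cdot\frac{\xi_{\Gamma_0*}\,\alpha_{\Gamma_0}(1)}{|\Aut(\Gamma_0)|}.
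\]
\end{lem}

\begin{proof}
For an edge $e=(h,h')$, put $s_e:=\psi_h+\psi_{h'}$ and $f_e:=(1-\exp(ts_e))/s_e$. Let
\[
Y(t):=\sum_\Gamma\frac{1}{|\Aut(\Gamma)|}\,\xi_{\Gamma*}\Big(\alpha_\Gamma(1)\prod_{e\in E_1(\Gamma)}f_e\Big).
\]
We differentiate, using $\partial_tf_e=s_ef_e-1$. The terms $s_ef_e$ multiply the summand of $\Gamma$ by $\sum_es_e$. The terms $-1$ give a sum over graphs $\Gamma$ with a chosen edge $e\in E_1(\Gamma)$ whose factor $f_e$ is omitted. Since $\alpha_\Gamma$ is pulled back from the contracted graph $\Gamma'=\Gamma/e$, these terms together multiply the summand of each $\Gamma'$ by $-\delta_1^{\Gamma'}$. By \eqref{pulldelta} we get $\partial_tY=-\delta_1Y$, so $Y(t)=e^{-t\delta_1}Y(0)$.

The vertex factors in $\Cont(\Gamma)$ multiply to $\xi_\Gamma^*e^{-t\lambda}$. Hence $\sum_\Gamma\Cont(\Gamma)=\sum_{j=0}^nj!\,[e^{tB}]_{t^j}\,Y(0)$, and only $\Gamma_0$ contributes to $Y(0)$.
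\end{proof}

If $Z(u)\in A^*(\Mbar_{2,n})[u]$ is a homogeneous polynomial of degree $n$, then
\begin{equation}
\label{homog}
Z(B)\ \text{ is the degree $n$ component of }\ (1+B+\dots+B^n)\cdot Z(1).
\end{equation}

\section{A combinatorial formula for rational tails}
\label{sec:comb}

Define
\begin{equation}
\label{defP}
P_n(u):=\sum_{\Gamma\in G^{rt}_{2,n}}\xi_{\Gamma*}\,\alpha_\Gamma(u)\ \in A^*(\Mbar_{2,n})[u,u^{-1}],
\end{equation}
so that $P_0=1$.

\begin{prop}
\label{prop:trees}
For $n\geq 1$, one has
\[
P_n(u)=\Big(u+3\omega_n-\sum_{i<n}D_{in}\Big)\cdot\pi_n^*P_{n-1}(u).
\]
In particular, $P_n(u)$ is a polynomial in $u$, homogeneous of degree $n$.
\end{prop}

\begin{proof}
Write $\langle\Gamma\rangle:=\xi_{\Gamma*}\alpha_\Gamma(u)$ and $y:=u+3\omega_n$. Each tree in $G^{rt}_{2,n}$ arises exactly once from a tree $\Gamma\in G^{rt}_{2,n-1}$ by attaching the leg $n$ at a vertex $v$, at the midpoint of an edge $e$, or at the midpoint of a leg $i$. Call the results $\Gamma_v$, $\Gamma_e$, and $\Gamma_i$. In all cases the decoration gains the leg factor $y$. In the last two cases there is a new trivalent rational vertex. Its $\psi$-classes vanish, so the decoration also gains the edge factor $1/(0-y)$.

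For a leg $i$, the two new factors multiply to $-1$. Thus
\begin{equation}
\label{legs}
\langle\Gamma_i\rangle=-\sigma_{i*}\langle\Gamma\rangle=-D_{in}\cdot\pi_n^*\langle\Gamma\rangle.
\end{equation}

Next, \eqref{pullgraph} writes $y\cdot\pi_n^*\langle\Gamma\rangle$ as a sum over the vertices $v$ of $\Gamma$. If $v$ has genus $2$, it carries only $\omega$-classes. These pull back to $\omega$-classes, so the term of $v$ is $\langle\Gamma_v\rangle$. If $v$ is rational, let $e=(h,h')$ be the edge leading from $v$ towards the genus $2$ vertex. On $\Mbar_{\Gamma_v}$ one has $y=u+3\omega_{h'}$, which comes from the genus $2$ vertex, and the only class carried by $v$ is $\psi_h$. Multiplying \eqref{pullpsi} by $-y^{-k-1}$ and summing over $k$ gives
\begin{equation}
\label{key}
\pi_n^*\,\frac{1}{\psi_h-y}=\frac{1}{\psi_h-y}+\sigma_{h*}\Big(\frac{1}{0-y}\cdot\frac{1}{\psi_h-y}\Big).
\end{equation}
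So the term of $v$ is $\langle\Gamma_v\rangle+\langle\Gamma_e\rangle$. Since $v\mapsto e$ is a bijection from rational vertices to edges,
\begin{equation}
\label{rest}
\sum_v\langle\Gamma_v\rangle+\sum_e\langle\Gamma_e\rangle=y\cdot\pi_n^*\langle\Gamma\rangle.
\end{equation}
Now add \eqref{legs}, for all $i<n$, to \eqref{rest}, and sum over $\Gamma$.
\end{proof}

\section{The formula in compact type}
\label{sec:ct}

\begin{proof}[Proof of Theorem \ref{thm:ct}]
A stable graph lies in $G^{ct}_{2,n}$ exactly when contracting its edges in $E_1$ gives a tree in $G^{rt}_{2,n}$. By Lemma \ref{lem:exp},
\[
\sum_{\Gamma\in G^{ct}_{2,n}}\Cont(\Gamma)=(1+B+\dots+B^n)\cdot P_n(1).
\]
By Proposition \ref{prop:trees} and \eqref{homog}, the degree $n$ component is $P_n(B)$, and this is the product \eqref{product}. By Proposition \ref{prop:rec}, the same product equals $[\Hyp^{ct}_{2,n}]$.
\end{proof}

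\section{Beyond compact type}
\label{sec:nct}

At a non-separating node the divisor $W$ ramifies, and a marked Weierstrass point reaching the node lies on a rational bridge. We first extend the two recursions to take bridges into account, and then compare them.

\subsection{Cutting nodes and gluing bridges}
\label{sec:glue}
Let $\N^k$ be the stack of stable genus $2$ curves with an ordered list of $k$ distinct non-separating nodes, the two branches of each being labeled $+$ and $-$. It is smooth, being locally defined in $\Mbar_2$ by $\tau_1=\dots=\tau_k=0$. Normalizing the chosen nodes gives the \emph{cut curve}, with $2k$ distinguished points called \emph{shadows}.

For a finite set $I$ of positive integers, let $\N^k_I$ be the stack of stable cut curves with further marked points labeled by $I$, so that $\pi_n\colon\N^k_{I\cup n}\to\N^k_I$ is the universal cut curve. Then
\[
\N^0_I=\Mbar_{2,I},\qquad\N^1_I=\Mbar_{1,I\cup\pm},\qquad\N^2_I\cong\Mbar_{0,|I|+4}.
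\]
For $k=3$ the cut curve has two rational connected components, and $\N^k$ is empty for $k>3$. We write $P_I$ for the class \eqref{defP} with labels in $I$, and we pull back $P_I$, $\omega_i$, and $B$ along $\N^k_I\to\Mbar_{2,I}$.

A \emph{bridge} is a curve in $\Mbar_{0,S\cup\pm}$. For $S=\varnothing$ we take this space to be a point, representing an empty bridge. The maps
\[
\varphi\colon\N^{k+m}_I\times\prod_{j=1}^m\Mbar_{0,S_j\cup\pm}\longrightarrow\N^k_{I\cup S_1\cup\dots\cup S_m}
\]
join each of the last $m$ pairs of shadows by a bridge, matching the signs.

A \emph{collection} $F=(F_I)$ assigns to every $I$ a class with coefficients in $\mathbb Q[u,u^{-1}]$, either on $\N^k_I$ for a fixed $k$, or on $\Mbar_{0,I\cup\pm}$. In the second case we call $F$ a \emph{bridge class}. When gluing collections, we sum over all distributions of the labels among the pieces.

Fix a label $n$. Let $\nabla F$ be the collection which vanishes on the sets not containing $n$, and is otherwise given by
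\[
(\nabla F)_{I\cup n}:=F_{I\cup n}-\Big(u+3\omega_n-\sum_{i\in I}D_{in}\Big)\cdot\pi_n^*F_I\qquad(n\notin I).
\]
For a bridge class we read $\omega_n=0$ and $\pi_n^*F_\varnothing=0$. Proposition \ref{prop:trees} says that $\nabla P=0$ on $\N^0$, and hence on every $\N^k$.

The operator $\nabla$ satisfies the \emph{Leibniz rule} when bridges are glued to each other or to shadows. Indeed, for a glued collection $F$, both $F_{I\cup n}$ and, by \eqref{pullgraph}, $\pi_n^*F_I$ are sums over the piece that receives $n$. The divisor $D_{in}$ restricts to $D_{in}$ if $i$ is on that piece, and to zero otherwise. The class $\omega_n$ restricts to $\omega_n$ if the piece is a cut curve. It restricts to zero if the piece is a bridge, since $\rho_n$ then leaves $n$ on a trivalent rational component.

\subsection{The recursion for stable curves}
Let $\mathcal H^k_I\subset\N^k_I$ be the closure of the locus where the cut curve is smooth and the points labeled by $I$ are fixed by $\iota$. Let $H^k$ be the collection of the classes $[\mathcal H^k_I]$. Thus $H^k_\varnothing=1$ and $\mathcal H^0_{\{1,\dots,n\}}=\Hypbar_{2,n}$.

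Let $q$ be the bridge class with $q_{S\cup n}:=\pi_n^*\pt$ for $n\notin S$ and $|S|\in\{1,2\}$, where $\pt$ is the class of a point of $\Mbar_{0,S\cup\pm}$, and with no other components. The case $k=0$ of the next statement is \cite[Proposition 1]{CaT}.

\begin{prop}
\label{prop:recbar}
For $u=B$ one has, with $r$ running over the $2k$ shadows,
\begin{equation}
\label{recbar}
\nabla H^k=-\sum_r\sigma_{r*}H^k-\tfrac12\,\varphi_*\big(H^{k+1}\boxtimes q\big).
\end{equation}
\end{prop}

\begin{proof}
We work \'etale locally on $\N^k$. At a cut node, the equation $x-y$ of $W$ restricts to a coordinate on each branch. By \S\ref{sec:W}, the pull-back of $W$ to the cut curve is therefore the disjoint union of the $2k$ shadows, of some sections through smooth fixed points, and of one double cover
\[
x=y=s,\qquad s^2=\tau,
\]
for each uncut node $xy=\tau$ which is non-separating in the genus $2$ curve.

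A choice of distinct fixed points labeled by $I$ on the nearby smooth fibers puts at most one label on each fixed section, and a set $S$ of at most two labels on each double cover. Adjoin $s=\sqrt\tau$ wherever $S\neq\varnothing$. The base remains smooth, and the points of $S$ become the sections $(s,s)$ and, if $|S|=2$, $(-s,-s)$. Blowing up $x=y=s=0$ in $xy=s^2$ inserts a reduced rational bridge over $s=0$. In the coordinate $x/s$, its nodes are $0$ and $\infty$, and the sections $(\pm s,\pm s)$ meet it at $\pm1$. The resulting pointed families are stable. They are local charts for $\mathcal H^k_I$, because $s$ is recovered as the coordinate $x$ of a marked point.

The function $x-y$ vanishes to order one along the bridge and along the two sections $(\pm s,\pm s)$. Hence $\rho_n^{-1}(W)$, which has class $B+3\omega_n$, cuts a reduced divisor on $\pi_n^{-1}(\mathcal H^k_I)$. Its horizontal part consists of $\mathcal H^k_{I\cup n}$, the sections $\sigma_i$ for $i\in I$, and the sections $\sigma_r$. Its vertical part consists of the bridges.

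The bridges carrying a given $S$ form the image under $\varphi$ of $\mathcal H^{k+1}_{I\setminus S}\times\pi_n^{-1}(z)$, where $z\in\Mbar_{0,S\cup\pm}$ is the configuration just described. Exchanging $+$ and $-$ fixes $z$. So $\varphi$ has degree $2$ onto this image, corresponding to the two ways of labeling the branches. Taking classes gives \eqref{recbar}.
\end{proof}

\subsection{Solving the recursion}
Bridge classes form an associative algebra: the product $FG$ glues the point $-$ of $F$ to the point $+$ of $G$, and the unit is the empty bridge. Let $\overline F$ be $F$ with $+$ and $-$ exchanged. Let $\eps_i$ be the fundamental class of $\Mbar_{0,\{i\}\cup\pm}$, and let $\eps:=\sum_i\eps_i$. Define $U_\varnothing:=1$ and, for $S\neq\varnothing$,
\[
U_S:=u^{|S|}\sum_\Gamma\xi_{\Gamma*}\prod_{v\in V(\Gamma)}\frac{1}{\psi_{h(v)}-u}.
\]
The sum runs over stable rational trees with legs $S\cup\pm$, and $h(v)$ is the flag at $v$ leading to the leg $+$, possibly that leg itself. Finally, set
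\begin{equation}
\label{defb}
b:=\frac{U\,(1+\eps)^2\,\overline U-1}{2u}.
\end{equation}
The shape of this expression was suggested by the edge term in Givental's graph sums (\cite{Gi}).

\begin{lem}
\label{lem:b}
One has $\nabla U=-U\eps_n$ and $\nabla b=-Uq\,\overline U$. In particular, $U_S$ and $b_S$ are polynomials in $u$.
\end{lem}

\begin{proof}
We have $U_{\{n\}}=-1$. For $S\neq\varnothing$, repeat the proof of Proposition \ref{prop:trees} with $y=u$. Now \eqref{key} applies at every vertex. It accounts for attaching $n$ at the vertices, the edges, and the leg $+$, while \eqref{legs} accounts for the other legs. Thus
\[
U_{S\cup n}=\Big(u-\sum_{i\in S}D_{in}-D_{-n}\Big)\cdot\pi_n^*U_S.
\]
This says $\nabla U=-U\eps_n$, and hence also $\nabla\overline U=-\eps_n\overline U$.

Let $q_1$ be the sum over $i\neq n$ of the fundamental classes of $\Mbar_{0,\{i,n\}\cup\pm}$. All points of $\Mbar_{0,4}$ are equivalent, so $\eps\eps_n=\eps_n\eps$ and $(\eps^2)_{\{i,j\}}=2\pt$. Therefore
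\[
q=q_1+\tfrac12(\eps q_1+q_1\eps).
\]
The nonzero components of $\nabla(1+\eps)$ are $1$ on $\{n\}$ and $\pt-u$ on each $\{i,n\}$. Thus $\nabla(1+\eps)=\eps_n(1+\eps)-uq_1$, and the Leibniz rule gives
\[
\nabla\big((1+\eps)^2\big)=\eps_n(1+\eps)^2+(1+\eps)^2\eps_n-2uq.
\]
In $\nabla\big(U(1+\eps)^2\overline U\big)$, the first two of these terms cancel those coming from $\nabla U$ and $\nabla\overline U$. This leaves $-2u\,Uq\overline U$, as required. The last claim follows by induction on $|S|$, since $b_\varnothing=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For each $k$, define a collection on $\N^k$ by
\[
Z^k:=\sum_{m\geq0}\frac{1}{2^m\,m!}\,\varphi_*\big(P\boxtimes b^{\boxtimes m}\big),
\]
where $P$ is taken on $\N^{k+m}$. We must show that $H^0=Z^0$ at $u=B$. Since $\nabla P=0$ and the $m$ bridges play symmetric roles, the Leibniz rule and Lemma \ref{lem:b} give
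\[
\nabla Z^k=-\tfrac12\,\varphi_*\big(Z^{k+1}\boxtimes Uq\overline U\big).
\]
Let $\widehat Z^k$ be obtained from $Z^k$ by gluing a copy of $U$, by its point $+$, to each of the $2k$ shadows; the point $-$ becomes the new shadow. Since $\nabla U=-U\eps_n$, the Leibniz rule gives
\[
\nabla\widehat Z^k=-\sum_r\sigma_{r*}\widehat Z^k-\tfrac12\,\varphi_*\big(\widehat Z^{k+1}\boxtimes q\big).
\]
In the last term, the factors $U$ and $\overline U$ next to $q$ have become the copies of $U$ at the last two shadows.

This is the recursion \eqref{recbar}. For all $k$ at once, it determines the components indexed by $I\cup n$ from those indexed by subsets of $I$. As $\widehat Z^k_\varnothing=1=H^k_\varnothing$, we get $\widehat Z^k=H^k$ at $u=B$. Finally, $\widehat Z^0=Z^0$.
\end{proof}

\subsection{At most four marked points}
Below, $T$ and $T'$ run over the subsets of $S$ with at least two elements.

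\begin{lem}
\label{lem:small}
One has $b_S=0$ for $|S|\leq1$, and
\[
b_S=\begin{dcases}
-1&\text{if }|S|=2,\\
-u+\sum_TD_T&\text{if }|S|=3,\\
-u^2+u\sum_TD_T-\sum_{|T|=2,\ T\subsetneq T'}D_TD_{T'}+u\sum_{|T|=2}D_{T\cup+}&\text{if }|S|=4.
\end{dcases}
\]
\end{lem}

\begin{proof}
Let $\eta$ be the bridge class equal to $1$ on sets of size two and to zero on all others. Up to terms with more than two labels, $U=\overline U=1-\eps+\eps^2-u\eta$. So, up to terms with more than four labels,
\[
-\nabla b=Uq\overline U=q_1-\tfrac12(\eps q_1+q_1\eps)+\big(\tfrac12\eps^2-u\eta\big)q_1+q_1\big(\tfrac12\eps^2-u\eta\big).
\]
This gives $b_1=0$, then $b_{12}=-1$, and then $b_{123}=-(u-D_{13}-D_{23})+\pi_3^*D_{12}$, as claimed. Writing $\{i,j,l\}=\{1,2,3\}$, it also gives
\[
b_{1234}=\Big(u-\sum_iD_{i4}\Big)\pi_4^*b_{123}-\sum_i(D_{jl}-u)(D_{jl+}+D_{jl-}).
\]
The terms involving $u$ are as stated, because $D_{jl-}=D_{i4+}$. The remaining terms are
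\[
-\sum_i\Big(D_{i4}(D_{ij4}+D_{il4}+D_{1234})+D_{jl}(D_{i4}+D_{jl+}+D_{jl-})\Big).
\]
On $D_{jl}\cong\Mbar_{0,5}$, both $D_{i4}+D_{jl+}+D_{jl-}$ and $D_{ijl}+D_{jl4}+D_{1234}$ represent the $\psi$-class at the node. Replacing the first by the second gives the result.
\end{proof}

For $n\leq4$, let $\widetilde G_{2,n}$ be the set of stable graphs which, after contracting the edges in $E_1$, are of one of the following types:
\begin{itemize}
\item[(a)] a tree in $G^{rt}_{2,n}$;
\item[(b)] an elliptic vertex joined by two edges to a rational vertex $v$, with rational trees possibly attached to both, such that $v$ or a rational neighbor of $v$ has valence at least $4$, and $v$ is not adjacent to two external trivalent rational vertices;
\item[(c)] a triangle formed by an elliptic vertex and two rational vertices with two legs each;
\item[(d)] a rational vertex joined by two edges to each of two rational vertices with two legs each.
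\end{itemize}
Types (c) and (d) occur only for $n=4$. We compare this list with the definition in \cite{CaT} in Remark \ref{rem:compare}.

\begin{cor}
\label{cor:small}
For $n\leq3$, the class $[\Hypbar_{2,n}]$ is the degree $n$ component of
\begin{equation}
\label{tildesum}
\sum_{\Gamma\in\widetilde G_{2,n}}(-1)^{h^1(\Gamma)}\,\Cont(\Gamma).
\end{equation}
For $n=4$ the same holds after two changes: reverse the sign for type {\rm(c)}, and in type {\rm(b)} set $\psi_h=0$ on the trees attached to $v$. Without these changes, the statement for $n=4$ is false.
\end{cor}

\begin{proof}
Make the two changes for all $n\leq4$. For $n\leq 3$ they affect only terms of degree at least $4$. Before the substitution $u=B$, the sum in Theorem \ref{thm:stable} is a homogeneous polynomial $Z(u)$ of degree $n$. The proof of Lemma \ref{lem:exp} applies equally to the modified decorations. So by \eqref{homog} it suffices to identify $Z(1)$ with the signed sum of the modified classes $\xi_{\Gamma*}\alpha_\Gamma(1)/|\Aut(\Gamma)|$ over the graphs listed in (a)--(d).

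The term $k=0$ gives type (a). In the term $k=1$, the class $P_I$ supplies the trees at the elliptic vertex, and $\frac12$ is the automorphism factor of type (b). Let $S$ be the set of legs on $v$ and its trees. The strata of $\Mbar_{0,S\cup\pm}$ allowed in (b) are the whole space if $|S|\geq2$, the divisors $D_T$ if $|S|\geq3$, and the strata $D_TD_{T'}$ with $|T|=2$ and $T\subsetneq T'$ if $|S|=4$. The $\omega$-classes vanish on a bridge, so each edge of a tree at $v$ has modified factor $-1$. With the sign $(-1)^{h^1(\Gamma)}=-1$, these are exactly the terms of Lemma \ref{lem:small} at $u=1$, apart from $\sum D_{T\cup+}$.

That last sum gives each of the three triangles (c) with coefficient $2\cdot\frac12=+1$. The term $k=2$ gives each of the three graphs (d) with coefficient $2\cdot\frac18=1/|\Aut(\Gamma)|$. The term $k=3$ requires six labels. This proves the formulas.

For $n=4$, it follows that the degree $4$ component of the unmodified sum \eqref{tildesum} exceeds $[\Hypbar_{2,4}]$ by
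\begin{equation}
\label{excess}
2\sum_{\Gamma}\xi_{\Gamma*}(\lambda+\delta_1)+\frac12\sum_{\Gamma'}\xi_{\Gamma'*}\psi_h.
\end{equation}
Here $\Gamma$ runs over the three triangles, and $\Gamma'$ over the graphs (b) with three edges whose separating edge $(h,h')$ is attached to $v$. The class $\lambda+\delta_1$ on $\Mbar_{1,2}$ is effective and nonzero, and $\psi$-classes in genus $0$ are effective. So \eqref{excess} is represented by a nonzero effective cycle. Its class is nonzero, since the coarse space of $\Mbar_{2,4}$ is projective.
\end{proof}

\begin{rem}
\label{rem:compare}
In \cite{CaT}, the set $\widetilde G_{2,n}$ is defined by four conditions (i)--(iv). Condition (iii) can be parsed in more than one way. To agree with the examples in \cite[Figure 1]{CaT}, we read it as asking that the vertex in question be rational of valence at least $4$, or be joined by a separating edge to such a vertex. Graphs with more than $n$ edges do not contribute in degree $n$. Leaving these aside, the four conditions give our list, with one addition for $n=4$: the graphs with four edges and three four-valent rational vertices carrying $1$, $1$, and $2$ legs. Including them only adds another effective term to \eqref{excess}.
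\end{rem}

\begin{rem}
The sign of type (c) can be checked directly. The locus $\Hypbar_{2,4}$ misses $D_{12}$, so its class times $D_{12}D_{34}$ pushes forward to zero on $\Mbar_2$. Let $\delta_{\rm irr}$ be the branch divisor of $W\to\Mbar_2$, which is the push-forward of $[W]\cdot([W]+\psi)$. Types (a), (b), (c), (d) contribute respectively
\[
\delta_{\rm irr}^2+B\delta_{\rm irr},\qquad-2\delta_{\rm irr}^2-B\delta_{\rm irr},\qquad\pm2B\delta_{\rm irr},\qquad\delta_{\rm irr}^2-2B\delta_{\rm irr},
\]
where $\pm$ is the sign given to the triangles. The sum vanishes only for the sign $+$.
\end{rem}

\end{document}
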